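\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand\LL{\mathbb L}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\cG{\mathcal G}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\es{\varnothing}
\newcommand\sd{\mathbin{\triangle}}
\DeclareMathOperator\Pf{Pf}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ent{Ent}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\dist{dist}

\title{Random even subgraphs of planar lattices\\ with arbitrary edge-weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

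\begin{document}
\maketitle

\begin{abstract}
We find the phase diagram of the random even subgraph of every doubly periodic
planar graph, for all periodic edge-weights in $(0,1)$. There is always a
unique periodic infinite-volume measure. The dual Ising model, which is
frustrated in general, has more than one periodic Gibbs state if and only if
one of the four homology classes of even subgraphs of the fundamental torus has
probability exceeding $\frac12$. When every class has probability less than
$\frac12$, boundary conditions are forgotten exponentially fast, and all faces
of the random graph are bounded.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the phase transitions of random even subgraphs of planar
lattices. Let $G=(V,E)$ be a finite graph. The \emph{sources} of $F\subseteq E$
are the vertices of odd degree in $(V,F)$. We write $\partial F$ for the set of
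sources, so that $F$ is \emph{even} when $\partial F=\es$. Given weights
$p_e\in(0,1)$, the \emph{random even subgraph} of Grimmett and Janson \cite{GJ}
takes each even value $F$ with probability proportional to
\begin{equation}\label{eq:def}
\prod_{e\in F}p_e\prod_{e\notin F}(1-p_e).
\end{equation}

A \emph{planar lattice} is a connected graph $\LL$ embedded in $\RR^2$,
invariant under the translations of $\ZZ^2$, and with finite quotient. The
weights are assumed invariant also. A \emph{Gibbs measure} is a law on even
subgraphs of $\LL$ whose conditional laws on finite edge-sets are given by
\eqref{eq:def}. An even subgraph is the set of edges separating unequal spins
in a configuration $\sigma$ of $\pm1$ spins on the faces of $\LL$, and
\eqref{eq:def} then becomes the \emph{dual Ising model}, with couplings
$\beta_e$ given by $e^{-2\beta_e}=p_e/(1-p_e)$. We reserve the term \emph{Gibbs
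state} for this spin model. A law is \emph{periodic} if it is invariant under a
subgroup of $\ZZ^2$ of finite index.

Let $\LL_{m,n}=\LL/(m\ZZ\times n\ZZ)$ and $\LL_n=\LL_{n,n}$. An even subgraph
of such a toroidal graph has a \emph{class} $h\in\{0,1\}^2$, namely the
parities of its windings in the two directions. Let
\[
\theta=\max_h\PP(\text{the random even subgraph of $\LL_1$ has class $h$}).
\]

\begin{thm}\label{thm:main}
Let $\LL$ be a planar lattice with invariant weights $p_e\in(0,1)$.
\begin{itemize}
\item[\rm(a)] There is exactly one periodic Gibbs measure $\rho$.
\item[\rm(b)] If $\theta\le\frac12$, the dual Ising model has exactly one
periodic Gibbs state. If $\theta>\frac12$, its periodic Gibbs states are the
mixtures of two distinct extremal states, which are exchanged by reversal of
the spins.
\item[\rm(c)] If $\theta<\frac12$, there is no other Gibbs measure or state,
periodic or not, and correlations decay exponentially. With $\rho$-probability
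$1$, every face of the random subgraph is bounded. If in addition the degrees
of $\LL$ are at most $3$, the subgraph a.s.\ contains no infinite path.
\end{itemize}
\end{thm}

Here are three examples with $p_e=p$ and $x=p/(1-p)$.
\begin{center}
\begin{tabular}{lll}
lattice & weights of the classes & $\theta<\frac12$ if and only if\\ \hline
square & $1,\ x,\ x,\ x^2$ & $1-1/\sqrt2<p<1/\sqrt2$\\
hexagonal & $1,\ x^2,\ x^2,\ x^2$ & $p>1/(1+\sqrt3)$\\
square--octagon & $1+x^4,\ 2x^3,\ 2x^3,\ 2x^4$ & $|x^4-1|<4x^3$
\end{tabular}
\end{center}
The last lattice has transitions near $p=0.375$ and $p=0.801$, the second of
which has no ferromagnetic description of the kind recalled next.

Grimmett and Janson \cite[Sect.\ 5]{GJ} constructed the limit measure, located
the transition, and proved the boundedness of faces, for the square and
hexagonal lattices with $p\le\frac12$. When all $p_e\le\frac12$ the dual model
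is ferromagnetic, and the equation $\theta=\frac12$ for its critical point is
due to Li \cite{Li} and to Cimasoni and Duminil-Copin \cite{CD}. If the edges
with $p_e>\frac12$ form an even set, as for the square lattice with constant
$p$, a symmetric difference leads back to this case.

Otherwise the model is in general frustrated. The coupling of \cite{GJ} is then
to a conditioned random-cluster measure which is not monotone, and the usual
correlation inequalities are lost. Free energies of particular frustrated
models have been known since \cite{Wan}, but their Gibbs states are much less
understood. For the hexagonal lattice with $1<x\le\sqrt3$, Crawford, Glazman,
Harel and Peled \cite{CGHP} showed that there is either an infinite path or
infinitely many cycles around each face. Glazman and Rey \cite{GR} proved a
similar alternative at $x=\infty$, and noted that even convergence on tori was
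open for $1<x<\infty$. See also \cite{KK} for non-coexistence in half-planes,
and \cite{HK} for uniqueness and mixing on $\ZZ^d$ with $p\le\frac12$.

Section \ref{sec:pf} recalls the Pfaffian representation. In Section
\ref{sec:torus} we locate the zeros of the spectral curve on the unit torus.
The principle used there, and again later, is that positivity of the weights
survives \emph{every} small local perturbation of the Kasteleyn matrix, planar
or not. Part (a) and the case $\theta=\frac12$ are proved in Section
\ref{sec:limit}. The two phases are separated in Section \ref{sec:defects}, and
part (c) is proved in Sections \ref{sec:mix} and \ref{sec:faces}.

\begin{remark}
We do not exclude non-periodic Gibbs measures when $\theta\ge\frac12$, and we do
not prove that the faces are bounded when $\theta=\frac12$.
\end{remark}

\section{Even subgraphs and Pfaffians}\label{sec:pf}
\subsection{Tiles}

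The letters $c$, $C$ denote positive constants which may depend on the lattice
and its weights. We may subdivide an edge, or split a vertex into two
neighbours, so long as the extra edge is given weight $\frac12$. The state of
this edge is determined by the others and its coupling is $0$, so that neither
$\theta$ nor the dual Ising model is changed. Until Section \ref{sec:faces} we
assume therefore that $\LL_1$ is simple, that all degrees are at most $3$, and
that some vertex has degree $2$.

The lifts to $\LL$ of a spanning tree of $\LL_1$ divide the vertices into
connected \emph{tiles}, indexed by $\ZZ^2$. On contracting the tree, the other
edges of $\LL_1$ become simple loops meeting at a single point. Their integer
homology classes are zero or primitive, have pairwise determinants in
$\{0,\pm1\}$, and generate $\ZZ^2$. After a change of basis, then, tiles are
adjacent in the directions $\pm(1,0)$, $\pm(0,1)$, possibly $\pm(1,1)$, and no
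others.

For $\La\subset\ZZ^2$, let $\LL(\La)$ be the graph induced by the tiles of
$\La$, and write $\La_n=[-n,n]^2$. The \emph{depth} of a tile of $\La$, and of
anything in that tile, is its $\ell^\infty$-distance from $\ZZ^2\setminus\La$. A
vertex of a graph is \emph{light} if its degree is at most $2$. A
\emph{boundary set} of $\La$ is a set of evenly many light vertices of
$\LL(\La)$, all of depth $1$. The sources of the restriction to $\LL(\La)$ of an
even subgraph form such a set.

With $y_e=(1-p_e)/p_e$, let
\[
Z_G(A)=\sum_{F:\,\partial F=A}\ \prod_{e\notin F}y_e,\qquad Z_\La=Z_{\LL(\La)}.
\]
This is positive when $G$ is connected and $|A|$ is even. We write $A+v$ for
$A\sd\{v\}$. Adding a path to $F$ modulo $2$ gives the \emph{finite-energy}
bound
\begin{equation}\label{eq:fe}
Z_G(A+v+v')\le C^{\dist_G(v,v')}Z_G(A).
\end{equation}

\subsection{Kasteleyn matrices}

We use a version of Fisher's construction \cite{Fi66}. Let $A$ be a set of light
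vertices of $G$. The graph $\Gamma(G,A)$ has a \emph{node} for each half-edge of
$G$, and an extra node at each light vertex. Nodes at the same vertex are
pairwise joined. At each light vertex $v\notin A$, a pendant node is then
attached to the extra node. The \emph{terminal} of a light vertex is its pendant
node if it has one, and its extra node otherwise. Finally, the two nodes of an
edge $e$ are joined by a \emph{long edge} of weight $y_e$. Other edges have
weight $1$. If $G\subset\LL$ and a vertex has lost an edge, we draw its terminal
in the face of $G$ containing that edge.

Given a perfect matching, let $F$ be the set of edges whose long edges are
unused. This is a weight-preserving bijection onto $\{F:\partial F=A\}$.
Deleting the terminal of $v$ replaces $A$ by $A+v$. Deleting another node at $v$
does the same, except that the map is now only an injection.

Let $G$ be finite, connected and planar. A \emph{Kasteleyn matrix} $M$ of
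$\Gamma(G,A)$ is its antisymmetric weighted adjacency matrix, for an orientation
in which the number of clockwise edges of each cycle has parity opposite to the
number of nodes enclosed. Such a matrix exists, and $|\Pf M|=Z_G(A)$; see
\cite{Kas}. It is unique up to \emph{gauge}, that is, conjugation by a diagonal
matrix of signs. If $T$ is an even set of nodes, lying at the vertices
$v_1,\dots,v_k$, then
\begin{equation}\label{eq:minor}
|\Pf M|\,\bigl|\Pf (M^{-1})_{T\times T}\bigr|
=|\Pf M_{T^c\times T^c}|\le Z_G(A+v_1+\dots+v_k).
\end{equation}
Equality holds if $T$ consists of terminals, evenly many in each face of $G$,
since the condition on cycles then survives the deletion of $T$. To
\emph{twist} $M$ along a dual path is to reverse the signs of the long edges
crossed by the path. The bound \eqref{eq:minor} holds for the twisted matrix
also, with equality if $T$ consists of terminals and the faces containing oddly
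many of them are the two ends of the path.

Let $K$ be the matrix on $\Gamma(\LL,\es)$ obtained by lifting a Kasteleyn
orientation of $\Gamma(\LL_1,\es)$. Let $N$ be the (even) number of nodes in a
tile, and define the $N\times N$ matrix
\[
K(z,w)_{ab}=\sum_{u\in\ZZ^2}K(a,b+u)z^{u_1}w^{u_2},\qquad |z|=|w|=1.
\]
It is anti-Hermitian, so that $P(z,w)=\det K(z,w)$ is real and equals
$P(\bar z,\bar w)$. For $\alpha\in\{\pm1\}^2$, let $K^\alpha$ be the matrix on
$\Gamma(\LL_{m,n},\es)$ given by the action of $K$ on functions with multipliers
$\alpha_1$, $\alpha_2$ under the two periods. Let $Z_h$ be the weight of class
$h$ on $\LL_{m,n}$, and $Z=\sum_hZ_h$. By the Pfaffian formula for the torus
\cite{CR}, there is a bijection $\alpha\mapsto h(\alpha)$ such that
\begin{equation}\label{eq:torus}
\Pf K^\alpha=\pm(Z-2Z_{h(\alpha)}),\qquad
\det K^\alpha=\prod_{z^m=\alpha_1}\ \prod_{w^n=\alpha_2}P(z,w).
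\end{equation}
The first identity holds term by term.

\begin{lem}\label{lem:local}
Let $Q$ be a square of tiles inside a finite planar or toroidal graph as above,
and let $M$ be a signed adjacency matrix whose block on the nodes of $Q$
satisfies the condition on cycles. Suppose this block is altered in any
antisymmetric way. The effect on $\Pf M$ is to multiply the term of each $F$ by
a factor $\omega(F)$, which depends only on the old and new blocks and on the
states of the edges leaving $Q$. If the alteration is small enough, then
$\frac12\le\omega\le2$.
\end{lem}

\begin{proof}
Group the terms of $\Pf M$ according to the set of long edges leaving $Q$ that
are used. In each group, the block contributes as a factor the Pfaffian of its
restriction to the remaining nodes, which are even in number. Before the
alteration this factor is non-zero, because $\LL(Q)$ is connected and the nodes
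removed lie on the outer face. Let $\omega$ be the ratio of the new factor to
the old.
\end{proof}

When several disjoint squares are altered, the factors multiply.

\section{Random even subgraphs of tori}\label{sec:torus}

Let $\delta(z,w)$ be the distance from $(z,w)$ to the four \emph{real points}
$(\pm1,\pm1)$. For ferromagnetic weights, the absence of non-real zeros of $P$
is known from \cite{CD,Li}.

\begin{thm}\label{thm:spec}
We have $\|K(z,w)^{-1}\|\le C/\delta(z,w)$ at every non-real point. If
$\theta=\frac12$, then $P$ vanishes at exactly one real point, and otherwise it
vanishes at none.
\end{thm}

\begin{lem}\label{lem:arc}
Let $V$ be a real antisymmetric $N\times N$ matrix of sufficiently small norm.
Neither coordinate projection of the zero set of $P_V(z,w)=\det(K(z,w)+V)$
contains an arc.
\end{lem}

\begin{proof}
Add $V$ to the block of every tile. By Lemma \ref{lem:local}, \eqref{eq:torus}
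holds for $P_V$ and $m,n\ge3$, once the weight of each $F$ is multiplied by a
positive factor for each tile.

Fix $m$. The parity $j$ of the number of edges of $F$ between consecutive rows
of tiles is a coordinate of the class. Let $T_j$ be the row-to-row transfer
matrix for parity $j$, and let $\widetilde T_j$ be the same matrix with an extra
factor $-1$ for each edge of $F$ between columns $0$ and $1$. Thus $Z_{0j}+Z_{1j}=\tr
T_j^n$ and $Z_{0j}-Z_{1j}=\tr\widetilde T_j^n$. A row is connected and contains
a cycle of class $(1,0)$, whence $|\widetilde T_j|<T_j$ in every entry. Choose
$j$ so that $T_j$ has the larger spectral radius, $\lambda$ say. By the
Perron--Frobenius theorem, two of the four Pfaffians have moduli
\[
\tr T_j^n\pm\tr\widetilde T_{1-j}^n\sim\lambda^n\qquad\text{as }n\to\infty.
\]
They differ in the relative sign given to the two parities, and so they have
the same $\alpha_1$.

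The square of their ratio has modulus $\prod_i|w_i^n-1|/|w_i^n+1|$, where the
$w_i$ are the non-zero roots of the Laurent polynomials $P_V(z,\cdot)$ with
$z^m=\alpha_1$. [None of these vanishes identically, since the Pfaffians are
non-zero.] Let $n\to\infty$ in such a way that $w_i^n\to1$ for all roots of
modulus one, for either value of $\alpha_1$, and pass to a subsequence on which
the above $\alpha_1$ is constant. The ratio tends to $1$ in modulus, so that
$P_V$ has no zero with $z^m=\alpha_1$, $|w|=1$. For large $m$, a given arc
contains solutions of both $z^m=1$ and $z^m=-1$. The other projection is treated
in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
The second claim follows from \eqref{eq:torus} with $m=n=1$, since every $Z_h$
is positive.

Let $V$ be as in the lemma. The open set $\{P_V\ne0\}$ contains dense families
of horizontal and vertical circles, and is therefore dense and connected. The
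signature of the Hermitian matrix $i(K(z,w)+V)$ is constant on this set. It is
reversed by $(z,w)\mapsto(\bar z,\bar w)$, and hence is zero. By continuity, at
every point this matrix is \emph{balanced}, in that it has at most $N/2$
positive and at most $N/2$ negative eigenvalues.

Fix $(z,w)$ and write $H=iK(z,w)=iA+B$, with $A$ real antisymmetric and $B$ real
symmetric. With $g=(1+t\sgn B)^{1/2}$,
\[
H+t|B|=g(H+iV)g,\qquad V=g^{-1}Ag^{-1}-A.
\]
Therefore $H\pm t|B|$ are balanced, for some $t>0$ not depending on $(z,w)$. Let
$\mu_1\le\dots\le\mu_N$ be the eigenvalues of $H$. On the span of the
eigenvectors for $\mu_{N/2},\dots,\mu_N$, we have $H\ge|H|-2|\mu_{N/2}|$, while
$H+t|B|$ is not positive definite. Hence $2|\mu_{N/2}|$ is at least the smallest
eigenvalue of $|H|+t|B|$, and similarly so is $2|\mu_{N/2+1}|$. Since
$\mu_{N/2}\le0\le\mu_{N/2+1}$, it remains to show that $|H|+t|B|\ge c\delta$.

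The matrix $|B|$ is diagonal, with entry $y_e|\operatorname{Im}z^{u_1}w^{u_2}|$
at the two nodes of an edge $e$ joining tiles in direction $u$. At least two of
the monomials $z$, $w$, $zw$ have imaginary part of modulus at least $c\delta$.
Thus $|B|\ge c\delta\,\Pi$, where $\Pi$ projects onto the nodes of edges in the
corresponding two directions. If $H\phi=\Pi\phi=0$, then $K(\cdot,\cdot)\phi=0$
on the whole circle along which the third monomial is constant, and $\phi=0$ by
Lemma \ref{lem:arc}. By compactness $H^2+\Pi\ge c$, and the claim follows.
\end{proof}

\begin{cor}\label{cor:class}
If $\theta<\frac12$, each class on $\LL_n$ has probability
$\frac14+O(e^{-cn})$. If $\theta>\frac12$, some class has probability
$1-O(e^{-cn})$.
\end{cor}

\begin{proof}
Let $\Delta_n=\prod_h(Z-2Z_h)$ for $\LL_n$, a polynomial in the $y_e$. By
\eqref{eq:torus}, $\Delta_n^2=\Delta_1^2\,U^2$, where $U$ is a product of values
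of $P$ at non-real points, one from each conjugate pair. Therefore
$\Delta_n=\pm\Delta_1U$ as polynomials. Now $U\ne0$ for all positive weights,
and $\Delta_1,\Delta_n<0$ when the $y_e$ are large. Hence $\Delta_n$ always has
the sign of $\Delta_1$. At most one factor of $\Delta_n$ can be negative, and
there is such a factor if and only if $\theta>\frac12$.

When $\theta\ne\frac12$, the function $\log|P|$ is analytic, and its Riemann sums
converge exponentially fast. The four numbers $Z-2Z_h$ therefore have equal
moduli up to a factor $1+O(e^{-cn})$. Their sum is $2Z$.
\end{proof}

\section{The infinite-volume limit}\label{sec:limit}
\subsection{Uniqueness}

Let $n$ be even and $\alpha\ne(1,1)$, so that $\delta\ge c/n$ at the points in
\eqref{eq:torus}. The entries of $(K^\alpha)^{-1}$ are Riemann sums for the
Fourier coefficients of $K(z,w)^{-1}$. By Theorem \ref{thm:spec} they converge
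to these coefficients, which form a matrix $\cG$ on the nodes of
$\Gamma(\LL,\es)$. The values of $K(z,w)^{-1}$ at neighbouring points of the sum
differ by at most $C/(n\delta^2)$, and summation by parts gives
\begin{equation}\label{eq:decay}
|(K^\alpha)^{-1}(a,b)|\le\frac{C\log n}{\dist(a,b)}.
\end{equation}

A \emph{pattern} is an event that prescribes $F$ on a finite edge-set $J$. By
the identity in \eqref{eq:minor} and inclusion--exclusion (as in \cite{Ken}),
the terms of $\Pf K^\alpha$ that belong to a given pattern have sum
$\pm\Pf K^\alpha\Pf M$. Here $M$ is obtained from the restriction of
$(K^\alpha)^{-1}$ to the $2|J|$ nodes of $J$, by rescaling rows and columns and
adding constants to the entries of the long edges. The sign and the constants
depend only on the pattern.

Let $\nu_n$ be the law of the random even subgraph of $\LL_n$, modified by
tripling the weight of the class $h_0=h(1,1)$. Since
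$Z+2Z_{h_0}=\sum_{h\ne h_0}(Z-2Z_h)$, the $\nu_n$-probability of a pattern is a
linear combination of the three numbers $\pm\Pf M$, with coefficients in $[-1,1]$
that sum to $1$. Hence $\nu_n$ converges to a translation-invariant measure
$\rho$, given by the same Pfaffians with $\cG$ in place of $(K^\alpha)^{-1}$.
Local changes preserve the class, and so $\rho$ is a Gibbs measure.

\begin{prop}\label{prop:most}
Let $E$ be a pattern, with translates $E_u$, and let $\eps>0$. Let $\rho^\xi_n$
be the law in $\LL(\La_n)$ given the configuration $\xi$ outside. Uniformly in
$\xi$, there are only $O(n^{3/2})$ points $u\in\La_n$ with
$|\rho_n^\xi(E_u)-\rho(E)|>\eps$.
\end{prop}

\begin{proof}
Place $\La_n$ in $\LL_{2n+4}$. The remaining tiles form a connected graph with
$O(n)$ edges. By finite energy every boundary set occurs with probability at
least $C^{-n}$, whence $\rho_n^\xi\le C^n\nu_{2n+4}$ on $\LL(\La_n)$.

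Let $r=\rho(E)$ and $\ell=\lceil n^{1/4}\rceil$. Let $S$ be a set of points of
depth at least $\ell$, all congruent modulo $\ell$. The matrices $M$ of the
pattern $\bigcap_{u\in S}E_u$ have blocks indexed by $S\times S$, and
$\sum_{v\ne u}\|M_{uv}\|^2\le C\ell^{-2}\log^3n\to0$ by \eqref{eq:decay}.
Fischer's inequality $\det(MM^{\mathsf T})\le\prod_u\det(MM^{\mathsf T})_{uu}$
gives
\[
\rho_n^\xi\Bigl(\bigcap_{u\in S}E_u\Bigr)\le C^n(r+o(1))^{|S|}.
\]
Suppose that $\rho_n^\xi(E_u)>r+\eps$ for all $u\in S$. By Jensen's inequality,
and the last bound applied to the subsets of $S$,
\[
(1+t)^{(r+\eps)|S|}\le\rho_n^\xi\Bigl(\prod_{u\in S}(1+t1_{E_u})\Bigr)
\le C^n(1+tr+o(1))^{|S|}.
\]
With $t>0$ small, this implies $|S|=O(n)$. There are $\ell^2$ residue classes.
The lower bound follows on applying the upper bound to the other patterns on the
same edges.
\end{proof}

A Gibbs measure is an average of the $\rho_n^\xi$, and Theorem
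\ref{thm:main}(a) follows. Moreover $\rho$ has trivial tail $\mathcal T$.
Indeed, the mean of $|\rho(E_u\mid\mathcal T)-\rho(E)|$ does not depend on $u$,
and is at most that of $|\rho_n^\xi(E_u)-\rho(E)|$.

Let $\pi$ be the Gibbs state obtained from $\rho$ by choosing the global sign
with a fair coin. Call a function of the spins \emph{even} or \emph{odd}
according to its behaviour under reversal. An even tail function of the spins is
a tail function of $F$, and is a.s.\ constant. This applies to the product of
any two odd tail functions, so that these form a space of dimension at most $1$.
Hence either $\pi$ is extremal, or $\pi=\frac12(\pi^++\pi^-)$ for two distinct
extremal states exchanged by reversal. In the second case we say there is
\emph{order}, and we write $\Sigma=\pm1$ for the tail function that
distinguishes the two states. Writing $g_u$ for the translate of a function $g$,
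we have $\Sigma_u=\chi(u)\Sigma$ for a character $\chi:\ZZ^2\to\{\pm1\}$. In
particular, $\pi^\pm$ are periodic.

By part (a), the average of a periodic Gibbs state and its reversal is $\pi$.
Such a state is therefore a mixture of the extremal components of $\pi$. For
part (b), we must show that there is order if and only if $\theta>\frac12$.

\subsection{The critical case}

The use of Toeplitz determinants for spin correlations goes back to \cite{MPW}.

\begin{prop}\label{prop:crit}
There is no order when $\theta=\frac12$.
\end{prop}

\begin{proof}
Write $(z,w)=(\pm e^{ik},\pm e^{il})$, with the zero of $P$ at $k=l=0$, and let
$E$ be the kernel there. Fourier transformation in the horizontal direction
turns $K$ and $\cG$ into operators $K_k$ and $\cG_k$ indexed by rows. For $k\ne0$
they are mutually inverse, and the block of $\cG_k$ between rows $j$ and $0$ is
$\frac1{2\pi}\int w^jK(z,w)^{-1}\,dl$.

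We first describe $\cG_k$ near $k=0$. The Schur complement of $K(z,w)$ onto $E$
has the form $kS_1+lS_2+O(k^2+l^2)$. By Theorem \ref{thm:spec}, $kS_1+lS_2$ is
invertible for real $(k,l)\ne0$. The poles near $l=0$ are therefore at
$l=k\zeta$, with $\zeta$ close to the eigenvalues of $-S_2^{-1}S_1$, which are not
real. Let $D_1(k)$ and $D_2(k)$ be the contributions of the residues with
$\zeta$ in the upper and lower half-planes respectively. On writing them as
contour integrals in $\zeta$, we see that they are analytic at $k=0$. Up to
signs, every block of $D_1(0)-D_2(0)$ equals the invertible operator
$i(\Pi_1-\Pi_2)S_2^{-1}$ on $E$, where the $\Pi_j$ are the two spectral
projections. Move the contour above these poles. We find that $\cG_k$ is the sum
of an analytic term and $D_1(k)$ for $k>0$, and of the same term and $D_2(k)$ for
$k<0$. The columns of the $D_j(k)$ solve $K_k\phi=0$. For $k>0$ those of $D_1$
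decay upwards and those of $D_2$ downwards, and for $k<0$ the reverse is true.

Let $J$ be the set of edges between rows $0$ and $1$, and $K_J$ the part of $K_k$
on their long edges. Let $Y$ be the diagonal operator equal to $+1$ on rows
$j\ge1$ and $-1$ on the others. Since $K_k-2K_J=YK_kY$, the operator
$Y-2\cG_kK_JY=\cG_kYK_k$ is an involution. It is block triangular, so that its
compression $R_k$ to the nodes of $J$ is an involution also. If $K_k\phi=0$ and
$\phi$ decays upwards, then $K_k\frac12(1+Y)\phi=K_JY\phi$, and hence
$R_k\phi=-\phi$. Similarly $R_k\phi=\phi$ if $\phi$ decays downwards. Let $R_\pm$
be the limits as $k\to0\pm$. Then $R_++R_-$ annihilates the columns of both
$D_j(0)$, and
\[
(R_++R_-)(R_+-R_-)=0.
\]
That is, $R_+$ and $R_-$ commute. Furthermore $R_+\ne R_-$, since a non-zero
vector of $E$ vanishing on the nodes of $J$ would give a circle of zeros of $P$.

Consider the Hermitian symbol $a(k)=i(K_J^{-1}-2\cG_k)$ on the nodes of $J$, so
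that $R_k=-ia(k)K_JY$. It has $|\det a|$ constant, and $a_-^{-1}a_+$ is an
involution other than the identity, whose two eigenspaces are orthogonal for
$a_-$. After a constant congruence we may therefore assume that
\[
|\det a|=1,\qquad a_\pm=a_0\oplus(\pm a_1).
\]
Then $b=|a|$ is positive definite and Lipschitz, with $\det b=1$, whereas
$b^{-1}a$ has a jump. Write $T_n(\cdot)$ for the $n\times n$ block Toeplitz
matrix of a symbol. By the Szeg\H{o}--Widom theorem \cite{Wid}, $\det T_n(b)$
converges to a finite limit. The matrix $X_n=T_n(b)^{-1/2}T_n(a)T_n(b)^{-1/2}$
represents the compression, to $n$ consecutive Fourier modes, of multiplication
by $b^{-1}a$, which is unitary on $L^2(b\,dk)$. Thus $\|X_n\|\le1$, and
$\tr(1-X_n^2)$ is the squared Hilbert--Schmidt norm of the part discarded by the
compression. The weighted and unweighted norms being equivalent,
\[
\tr(1-X_n^2)\ge c\sum_j\min(|j|,n)\,\bigl\|\widehat{b^{-1}a}(j)\bigr\|^2\to\infty.
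\]
It follows that the product of the singular values of $X_n$ tends to $0$, even
when a bounded number of them are omitted. By interlacing,
$\det(T_n(a)+W_n)\to0$ whenever the $W_n$ have bounded rank and norm. The same
holds if $T_n(a)$ is first bordered by an identity matrix of bounded size.

Let $g$ be a product of oddly many spins. The edges of $J$ are those crossed by a
periodic dual path. Therefore $gg_{(n,0)}=(-1)^{|F\cap J_n|}$, where $J_n$
differs in boundedly many edges from $n$ consecutive periods of $J$. The square
of its mean is $\det(1-2\cG K_{J_n})$, a bounded multiple of a determinant of the
above kind. [The perturbation has bounded norm because the entries of $\cG_k$ are
bounded in $k$.] Hence $\pi(gg_{(n,0)})\to0$. If there were order,
$|\pi(gg_{(n,0)})|$ would tend to $\pi^+(g)^2$, which is positive for some $g$.
\end{proof}

\section{The two phases}\label{sec:defects}

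In this section $\theta\ne\frac12$, so that $K$ is invertible on $\ell^2$, with
inverse $\cG$. We shall show that either a source or a spin can be moved through
the lattice at no cost. The idea that the parity of the number of zero modes at
the end of a twist distinguishes the phases is taken from Kitaev \cite{Kit}.

\subsection{Defects}

Our operators are real and antisymmetric, with bounded entries and bounded
range. We use two standard facts about such an operator $M$.
\begin{itemize}
\item[(i)] If $\|M^{-1}\|\le C$, the entries of $M^{-1}$ decay exponentially with
distance, with constants depending only on the above bounds; see \cite{DMS}.
\item[(ii)] If $\|\phi\|\le C\|M\phi\|$ for all $\phi$ supported in squares of a
sufficiently large fixed size, then $\|\phi\|\le2C\|M\phi\|$ for all $\phi$.
[Apply the hypothesis to the $\psi_i\phi$, where $\sum_i\psi_i^2=1$ and the
$\psi_i$ vary slowly.]
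\end{itemize}

\begin{lem}\label{lem:compare}
Let $M$, $M'$ be invertible, with $\|M'^{-1}\|\le C$, and suppose their rows
agree on a finite set $\La$ of tiles. Let $\beta\ge1$ bound the entries of
$M^{-1}$ between nodes within bounded distance of the boundary of $\La$. Then
$|M^{-1}(a,b)-M'^{-1}(a,b)|\le C\beta e^{-cd}$ for all $a$, $b$ of depth at least
$d$.
\end{lem}

\begin{proof}
The matrix $X=M'1_\La-1_\La M$ is supported near the boundary, and
\begin{equation}\label{eq:resolvent}
1_\La M^{-1}=M'^{-1}1_\La+M'^{-1}XM^{-1}.
\end{equation}
By (i), $|M^{-1}(t,b)|=|M^{-1}(b,t)|\le C\beta$ for $t$ near the boundary. Now use
\eqref{eq:resolvent} again.
\end{proof}

Let $o$ be a vertex of degree $2$ in the tile at the origin, $s$ its terminal, and
$f$ the face containing $s$. Twist $K$ along a dual path from $f$ to infinity, and
delete $s$. The outcome $K^\bullet$ is a Kasteleyn matrix of $\Gamma(\LL,\{o\})$.
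On squares away from the origin it is gauge-equivalent to $K$. As in (ii),
$\|\phi\|\le C\|K^\bullet\phi\|$ for all $\phi$ vanishing near the origin. Hence
the kernel of $K^\bullet$ has finite dimension, and the rest of the spectrum is
bounded away from $0$.

\smallskip\noindent
\emph{Source case: the dimension is even.} Choose a finitely supported
antisymmetric $V$ which is non-degenerate as a form on the kernel. Then
$\widehat K=K^\bullet+tV$ is invertible for small $t\ne0$. We take $t$ so small
that $\frac12\le\omega\le2$ in Lemma \ref{lem:local}.

\smallskip\noindent
\emph{Spin case: the dimension is odd.} Restore $s$ as an isolated node, thus
making the dimension even, and perturb in the same way. We obtain an invertible
$\widehat K$ which differs in finitely many entries from the twisted $K$.

\smallskip
In either case, let $Q$ be a square containing all the alterations. For a finite
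set $S\subset\ZZ^2$ of well separated points, define $K^S$ by placing a
\emph{defect} at each $u\in S$. That is, we twist $K$ along dual paths which pair
the faces $f+u$ (one of them with infinity if $|S|$ is odd), and we repeat in
each $Q+u$, in the appropriate gauge, the changes made in $Q$. This defines $K^S$
up to gauge. By (ii), there is an $L$ such that $\|(K^S)^{-1}\|\le C$ whenever
the points of $S$ are at least $L$ apart.

Suppose $|S|$ is even. In the source case we retain the deleted nodes, joined in
pairs by unit entries and detached from the rest. Then $K^S-K$ may be taken to
have finite support, and we set
\[
D(S)=\bigl|\det\bigl(1+K^{-1}(K^S-K)\bigr)\bigr|^{1/2}>0.
\]
This is invariant under changes of gauge and translations.

Let $e$ be a unit vector. Up to gauge and the relabelling of a node, moving a
defect from $u$ to $u+e$ amounts to adding a translate of a fixed matrix $W_e$ of
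finite support. By Lemma \ref{lem:compare}, this multiplies $D(S)$ by
$\lambda_e+O(e^{-cd})$, where $d$ is the distance to the other defects and
$\lambda_e=|\det(1+\widehat K^{-1}W_e)|^{1/2}$. On moving both points of a distant
pair, we deduce that
\begin{equation}\label{eq:lambda}
\lambda_e=1.
\end{equation}
Take $L$ so large that all these factors exceed $\frac12$. A set $S$ of $k$ points,
at least $3L$ apart, can be moved one point at a time onto a translate of a fixed
set, along routes for which the errors $e^{-cd}$ have sum bounded in terms of $k$.
Therefore, for such $S$ and even $k$,
\begin{equation}\label{eq:D}
D(S)\ge c_k>0.
\end{equation}

\subsection{The spin case}

\begin{prop}\label{prop:spin}
In the spin case, there is order and $\theta>\frac12$.
\end{prop}

\begin{proof}
Let $u$ be far from the origin. Twist along a dual path from $f$ to $f+u$ which
meets $Q$ and $Q+u$ in translates of a fixed path. This multiplies the term of
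each $F$ by $\pm\sigma_f\sigma_{f+u}$. By Lemma \ref{lem:local}, the passage from
$K$ to $K^{\{0,u\}}$ multiplies it by $\pm gg_u$, for a fixed odd local function
$g$. Applying this on $\LL_n$ and letting $n\to\infty$, we obtain
$|\pi(gg_u)|=D(\{0,u\})\ge c_2$. Since $\pi(g)=0$, the tail of $\pi$ is not
trivial, and there is order.

By the method of images, $(K^\alpha)^{-1}-\cG=O(e^{-cn})$ between nodes at most
$n/2$ tiles apart. The matrices $M$ of patterns have bounded norms, and
$|\Pf M|\le\|M\|^{|J|}$. By Cauchy's estimate, the laws of $F\cap J$ under $\nu_n$
and $\rho$ differ by at most $C^{|J|}e^{-cn}$, if $J$ has diameter at most $n/2$.

Let $\eps>0$, and now let $g$ be an odd local function with values $\pm1$ such
that $\pi(g\ne\Sigma)\le\eps$. The event $\{gg_u\ne\chi(u)\}$ has
$\rho$-probability at most $2\eps$, and depends on at most $C|u|+C_g$ edges. Its
$\nu_n$-probability is therefore at most $2\eps+o(1)$ for $|u|\le\gamma n$, where
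$\gamma>0$ does not depend on $g$. Lift the subgraph of $\LL_n$ to the plane, and
go from $0$ to $(n,0)$ in at most $2/\gamma$ such steps. With $\nu_n$-probability
at least $1-4\eps/\gamma-o(1)$, we have $gg_{(n,0)}=\chi(n,0)$. The left side
records one coordinate of the class. For small $\eps$, this is incompatible with
$\theta<\frac12$, by Corollary \ref{cor:class}.
\end{proof}

\subsection{The source case}

We assume the source case from now until the end of Section \ref{sec:mix}.

\begin{lem}\label{lem:subexp}
Let $\La$ be a square of side $n$. Uniformly in boundary sets $A$ and vertices
$v$, $v'$ of depth $1$, we have $Z_\La(A+v+v')\le e^{o(n)}Z_\La(A)$.
\end{lem}

\begin{proof}
For $\eta>0$, let
\[
\psi(\eta)=\max_{A'}\Bigl\{\frac1n\log\frac{Z_\La(A')}{Z_\La(A)}-\eta|A'\sd A|\Bigr\},
\]
where the maximum is over boundary sets. By \eqref{eq:fe}, $0\le\psi\le C$. If
$A^*$ is a maximizer and $k=|A^*\sd A|$, then $\psi(\eta/2)\ge\psi(\eta)+k\eta/2$.
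Given a small $\eps>0$, there is therefore a value $\eta=\eps2^{-j}$, with $0\le
j\le C/\eps$, for which $k\eta\le2\eps$. Note that $k$ and $1/\eta$ are bounded in
terms of $\eps$.

Let $M$ be a Kasteleyn matrix of $\Gamma(\LL(\La),A^*)$, in a gauge which agrees
with $K$ away from the boundary. By \eqref{eq:minor}, \eqref{eq:fe} and
maximality, the entries of $M^{-1}$ near the boundary are at most $Ce^{2\eta n}$.
By Lemma \ref{lem:compare}, there is a constant $C_1$ such that
$M^{-1}-K^{-1}=O(e^{-\eta n})$ at depths exceeding $C_1\eta n$.

Choose a set $S$ of $k$ points of depth at least $2C_1\eta n$, at least $3L$ apart,
and matched to the vertices of $A^*\sd A$ at distances at most $3C_1\eta n$. We
may take $W=K^S-K$ to be supported at depths exceeding $C_1\eta n$. The operator
$(1+K^{-1}W)^{-1}=1-(K^S)^{-1}W$ has bounded norm, so that
\[
\frac{|\Pf(M+W)|}{Z_\La(A^*)}=|\det(1+M^{-1}W)|^{1/2}=(1+o(1))D(S).
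\]
On the other hand, by Lemma \ref{lem:local} and \eqref{eq:fe},
\[
|\Pf(M+W)|\le2^kZ_\La\bigl(A^*\cup\{o+u:u\in S\}\bigr)\le C^{k\eta n}Z_\La(A).
\]
By \eqref{eq:D}, $\psi(\eta)\le C\eps$ for large $n$. The claim follows from the
definition of $\psi$, since every tile contains a light vertex.
\end{proof}

The lemma applies in any larger graph containing $\LL(\La)$, provided there is no
source at depth greater than $1$ in $\La$. One simply fixes $F$ outside $\LL(\La)$.

Next we move a single source. Consider a graph containing the square $u+\La_d$,
and a set of sources whose only member in this square is $o+u$. Let $\widehat
Z(u)$ be the total weight, with the factor $\omega$ of the defect at $u$ included,
and let $\widehat Z(u+e)$ be the same with this source moved to $o+u+e$. We claim
that
\begin{equation}\label{eq:step}
\widehat Z(u+e)=\bigl(1+O(e^{-cd})\bigr)\widehat Z(u),
\end{equation}
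and that this holds even when $F$ is fixed outside the square. Indeed, the two
quantities are then $|\Pf(M+W_e)|$ and $|\Pf M|$, where $M$ agrees with a translate
of $\widehat K$ away from the boundary. Apply Lemma \ref{lem:subexp} in a bounded
number of squares of side $\lfloor d/2\rfloor$ placed along the boundary. By
\eqref{eq:minor} and Lemma \ref{lem:local}, the entries of $M^{-1}$ near the
boundary are at most $e^{o(d)}$. Now \eqref{eq:step} follows from Lemma
\ref{lem:compare} and \eqref{eq:lambda}.

\begin{prop}\label{prop:source}
In the source case, $\theta<\frac12$. Furthermore, let
$\La=\La_n\setminus\La_{n-d}$ with $C\log n\le d\le n/2$. For every boundary set
$A$ and all vertices $v$, $v'$ of $\LL(\La)$,
\begin{equation}\label{eq:poly}
n^{-C}\le Z_\La(A+v+v')/Z_\La(A)\le n^C.
\end{equation}
\end{prop}

\begin{proof}
Let $d_0$ be a large constant multiple of $\log n$. By \eqref{eq:step}, moving a
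source through $O(n)$ steps changes the weight by a bounded factor, if it stays
further than $d_0$ from the boundary and from other sources. By \eqref{eq:fe},
moving a source through distance $O(d_0)$, or removing two sources that close to
one another, changes the weight by a factor between $n^{-C}$ and $n^C$. For
\eqref{eq:poly}, move $v$ and $v'$ to translates of $o$ of depth exceeding $d_0$,
bring one close to the other, and remove them.

On $\LL_n$, create two sources, take one round the torus, and remove them.
Throughout, count only those $F$ whose sum with the path travelled has class $h$;
at each step, this condition depends only on $F$ outside the square in
\eqref{eq:step}. We obtain $Z_{h+(1,0)}\ge n^{-C}Z_h$ for all $h$. By Corollary
\ref{cor:class}, $\theta<\frac12$.
\end{proof}

By Propositions \ref{prop:spin} and \ref{prop:source}, the source case occurs
exactly when $\theta<\frac12$, and there is order when $\theta>\frac12$.

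\section{Mixing}\label{sec:mix}

Let $\theta<\frac12$. Assign the faces of $\LL$ to the sites of $\ZZ^2$ in a manner
commuting with translations. The dual Ising model becomes a translation-invariant
system on $\ZZ^2$, with finite range and finite spin space.

\begin{thm}\label{thm:mix}
Let $1\le d\le n$ and $n\ge2$. For any two configurations of spins outside $\La_n$,
the conditional laws on $\La_{n-d}$ differ in total variation by at most
$n^Ce^{-cd}$.
\end{thm}

\begin{proof}
We may assume $C\log n\le d\le n/2$. Let $\La=\La_n\setminus\La_{n-d}$. The graph
$\LL(\La)$ has an outer and an inner face, and its other faces are faces of $\LL$.
Let $\xi$ and $\zeta$ be spin configurations in the outer and inner faces, and
$Z(\xi,\zeta)$ the total weight in $\LL(\La)$ of their extensions. They determine
a boundary set $A$, with evenly many vertices on each of the two faces. Let $M$ be
a Kasteleyn matrix of $\Gamma(\LL(\La),A)$, and $\widetilde M$ its twist along a
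dual path between these faces. Then
\[
|\Pf M|=Z(\xi,\zeta)+Z(\xi,-\zeta),\qquad
|\Pf\widetilde M|=|Z(\xi,\zeta)-Z(\xi,-\zeta)|.
\]
Let $M'$ be either matrix, and suppose that $r=|\Pf M'|/Z_\La(A)>0$. By
\eqref{eq:minor} and \eqref{eq:poly}, all entries of $M'^{-1}$ are at most $n^C/r$.

Let $a$ and $b$ be terminals in the outer and inner faces, and
$\phi=M'^{-1}(\cdot,b)$. On small squares, of side proportional to $d$, centred on
the middle contour of $\La$, the matrix $M'$ is gauge-equivalent to $K$. By
\eqref{eq:resolvent}, $|\phi|\le n^Ce^{-cd}/r$ near this contour. Let $\phi'$ be
the restriction of $\phi$ to the outer half of $\La$. Then $M'\phi'$ is supported
near the contour, and on applying $M'^{-1}$ to it we obtain
\begin{equation}\label{eq:across}
|M'^{-1}(a,b)|\le n^Ce^{-cd}/r^2.
\end{equation}

For $M'=\widetilde M$, equality holds in \eqref{eq:minor} with $T=\{a,b\}$, so that
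the left side is at least $n^{-C}/r$. Hence $r\le n^Ce^{-cd}$, which is to say that
\[
Z(\xi,\zeta)=\tfrac12Z_\La(A)\bigl(1+O(n^Ce^{-cd})\bigr).
\]
For $M'=M$, take the terminals $a$, $a'$ of vertices $v$, $v'$ on the outer face,
and $b$, $b'$ of vertices $x$, $x'$ on the inner face. Both $|M^{-1}(a,a')|$ and
$|M^{-1}(b,b')|$ are at least $n^{-C}$. Expanding the $4\times4$ Pfaffian in
\eqref{eq:minor}, and using \eqref{eq:across},
\[
\frac{Z_\La(A+v+v'+x+x')\,Z_\La(A)}{Z_\La(A+v+v')\,Z_\La(A+x+x')}=1+O(n^Ce^{-cd}).
\]
Any change of $\xi$ or $\zeta$ changes $A$ by $O(n)$ such pairs. Therefore
\[
\frac{Z(\xi,\zeta)Z(\xi',\zeta')}{Z(\xi,\zeta')Z(\xi',\zeta)}=1+O(n^Ce^{-cd})
\]
for all $\xi,\xi',\zeta,\zeta'$. The claim follows on adjusting $n$ and $d$ by
bounded amounts.
\end{proof}

Thus $\pi$ is the only Gibbs state, and its correlations decay exponentially. Every
Gibbs measure lifts to a Gibbs state, and so equals $\rho$. This completes the
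proof of Theorem \ref{thm:main}(b), and of the first sentence of (c).

We shall need a logarithmic Sobolev inequality. The condition of Dobrushin and
Shlosman \cite{DS} is that $\sum_{x\notin\La}\kappa_x<|\La|$ for some finite $\La$,
where $\kappa_x$ is such that the laws in $\La$, for any two boundary conditions
differing only at $x$, can be coupled with at most $\kappa_x$ disagreements on
average. This condition implies weak mixing. Martinelli, Olivieri and Schonmann
\cite{MOS} proved that, for finite-range discrete systems on $\ZZ^2$, weak mixing
implies strong mixing on squares, and hence that
\begin{equation}\label{eq:lsi}
\Ent_\pi(\phi^2)\le C\sum_x\pi\bigl((\nabla_x\phi)^2\bigr)
\end{equation}
for local functions $\phi$. Here $\nabla_x\phi$ is the change in $\phi$ when the
spin of the face $x$ is reversed.

\begin{prop}
The condition of Dobrushin and Shlosman holds for $\La_n$ with $n$ large, and so
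does \eqref{eq:lsi}.
\end{prop}

\begin{proof}
As in \cite{MOS}, we use the fact that the boundary is one-dimensional. Let $d$ be
an odd integer of order $\log n$, so large that the two configurations can be
coupled to agree on $\La_{n-d}$ with probability at least $1-n^{-2}$. Suppose they
do. In the remaining annulus, place well separated $d\times d$ squares at
intervals of order $d$, on both sides of $x$. Through the middle of each square
draw a \emph{cut} across the annulus, of width equal to the range of the
interaction.

Whatever the spins outside such a square, the configurations can be coupled to
agree on its cut with probability at least $d^{-C}$. Indeed, Theorem
\ref{thm:mix} gives agreement with probability $\frac12$ on all but $O(\log d)$
sites of the cut, and each of the remaining spins takes a given value with
conditional probability at least $c$. Sample the cuts in pairs, one on each side of
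$x$, moving away from $x$. Each pair agrees with probability at least $d^{-2C}$,
given the past. After the first success, the part of the annulus beyond that pair
has the same boundary condition in both configurations, and we sample it
identically. Hence $\kappa_x\le(\log n)^C$. Only $O(n)$ sites $x$ contribute.
\end{proof}

\section{The faces of the random even subgraph}\label{sec:faces}

We continue with $\theta<\frac12$, and return to the original lattice. The state
$\pi$ need not be positively associated, and the following inequality takes the
place of the FKG inequality. The proof passes to a product measure in a random
environment and shows that the environment matters little, in the spirit of
\cite{AGMT}.

\begin{thm}\label{thm:fkg}
There exists $\kappa<\infty$ such that $\pi(A\cap B)\ge(\pi(A)\pi(B))^\kappa$ for
all increasing local events $A$, $B$, and likewise for decreasing events.
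\end{thm}

\begin{proof}
We decorate the dual edges, as in \cite{Fi59}. If $e$ separates distinct faces $x$,
$x'$, and $\cosh(2\lambda_e)=e^{2|\beta_e|}$, then
\[
\exp(\beta_e\sigma_x\sigma_{x'})\ \propto
\sum_{\tau_e=\pm1}\exp\bigl\{\lambda_e\tau_e(\sigma_x+\sgn(\beta_e)\sigma_{x'})\bigr\}.
\]
This defines a joint law $\PP$ of $\sigma$ and $\tau$. Given either family, the
members of the other are independent, with probabilities bounded away from $0$
and $1$.

The law of $\tau$ satisfies \eqref{eq:lsi} also. To see this, write
\[
\Ent(\phi^2)=\EE\Ent(\phi^2\mid\sigma)+\Ent_\pi\bigl(\EE(\phi^2\mid\sigma)\bigr)
\]
for local $\phi=\phi(\tau)$. The first term is at most
$C\sum_e\EE(\nabla_e\phi)^2$, by the inequality for product measures. Reversing
$\sigma_x$ affects the law of $\tau_e$ only for edges $e$ of the face $x$. By
coupling and Minkowski's inequality, the squared change in
$\EE(\phi^2\mid\sigma)^{1/2}$ is at most $C\sum_e\EE((\nabla_e\phi)^2\mid\sigma)$,
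summed over those edges. Now apply \eqref{eq:lsi} to the second term.

Let $A\ne\es$ and $\Psi=\Psi_A=-\log\PP(A\mid\tau)$, the relative entropy of
$\PP(\cdot\mid A,\tau)$ with respect to the product measure $\PP(\cdot\mid\tau)$.
Reversing $\tau_e$ multiplies the latter by a density which depends on two spins
and is bounded above and below. Hence $|\nabla_e\Psi|$ is at most a constant times
the total variation distance between the laws of these two spins under the two
measures. The dual edges may be divided into boundedly many matchings. By Pinsker's
inequality, and superadditivity of relative entropy over each matching,
\[
|\nabla_e\Psi|\le C,\qquad\sum_e(\nabla_e\Psi)^2\le C\Psi.
\]
We follow Herbst's argument (see \cite{Led}). For $0<t\le1$, the logarithmic
Sobolev inequality gives $\Ent(e^{-t\Psi})\le Ct^2\,\EE(\Psi e^{-t\Psi})$. In terms
of $\ell(t)=-\log\EE e^{-t\Psi}$, this reads $\ell\le t(1+Ct)\ell'$, so that
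$(1+Ct)\ell(t)/t$ is non-decreasing. Comparing $t\downarrow0$ with $t=1$,
\[
\EE\Psi_A\le\kappa\log(1/\pi(A)),\qquad\kappa=1+C.
\]
By the inequalities of Harris and Jensen, $\pi(A\cap B)\ge\EE
e^{-\Psi_A-\Psi_B}\ge(\pi(A)\pi(B))^\kappa$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}(c)]
The faces of $F$ are the spin-clusters of the dual graph. We use Zhang's argument
\cite[Sect.\ 11.3]{G99}, with arcs chosen as in \cite{GHZ} to make up for the lack
of lattice symmetry. Suppose an infinite spin-cluster has positive probability. By
tail triviality, spin symmetry, and the Burton--Keane theorem \cite{BK}, there is
a.s.\ exactly one infinite cluster of each sign.

Let $\gamma$ be a cycle of $\LL$ surrounding a large square. For an arc $I$ of
$\gamma$, let $A^\pm(I)$ be the event that an infinite path of $\pm$ faces outside
$\gamma$ starts next to an edge of $I$. Let $q(I)=1-\pi(A^\pm(I))$, which does not
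depend on the sign. By Theorem \ref{thm:fkg} and monotone limits,
\[
q(I\cup I')\ge\bigl(q(I)q(I')\bigr)^\kappa.
\]
Also $q\ge\frac12$ for a single edge, while $q(\gamma)\to0$ as the square grows.
Let $q(I)\le\eps<\frac12$, and let $I'$ be the shortest initial part of $I$ with
$q(I')\le\eps$. Then $q(I')\ge(\eps/2)^\kappa$, and
\[
q(I\setminus I')\le q(I)^{1/\kappa}(2/\eps)^\kappa.
\]
Thus an arc with $q$ sufficiently small may be split into two arcs with
$q\le\eps$. Doing this twice, we split a large $\gamma$ into consecutive arcs
$I_1,\dots,I_4$ with $q(I_j)<\frac14$.

The event $A^+(I_1)\cap A^-(I_2)\cap A^+(I_3)\cap A^-(I_4)$ now has positive
probability. On this event, by planarity, there is a sign whose two paths are not
connected outside $\gamma$. Give the opposite sign to all faces inside $\gamma$.
By finite energy, there are two infinite clusters of one sign with positive
probability, a contradiction.

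Finally, suppose the degrees are at most $3$. The faces of $\LL$ along one side of
a path of $F$ then lie in a single spin-cluster, and so every such path is finite.
\end{proof}

\end{document}
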